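\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\data}{\mathcal{D}_n}
\newcommand{\dist}{\operatorname{dist}_\infty}

\begin{document}

\title{\bf Bayesian model selection consistency under a relative anti-concentration condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives conditions under which a regular or fractional posterior selects the smallest model containing the truth when the marginal likelihood is intractable. The general theorem of Yang and Pati requires overfitted models to put very little prior mass near the truth. We show that this requirement can fail for Gaussian process priors at infinitely smooth regression functions, and we replace it with a weaker, relative condition. The new condition compares prior masses around a family of anchor points that can be chosen without reference to the truth. We apply the theory to high dimensional nonparametric regression with an exponential family response, where the irrelevant covariates are independent of the relevant ones. For a single Gaussian process prior, the expected posterior probability of including an irrelevant covariate vanishes faster than any power of the sample size $n$, uniformly over all sparse measurable regression functions with a given bound. Exact variable selection follows at every such function when the number $p$ of covariates satisfies $\log p=o(n)$, which is the largest possible range. Earlier results for these priors needed Gaussian errors, a minimum amount of smoothness, and either knowledge of the smoothness or a lower bound on the roughness of the truth. A counterexample shows that the independence assumption cannot be dropped.
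\end{abstract}

\section{Introduction}

In the Bayesian approach to model selection, competing models receive prior weights and are ranked by their posterior probabilities. When several models contain the truth, the Occam's razor effect of the marginal likelihood is expected to favour the smallest one. For linear and generalized linear models this has been confirmed through exact formulas or Laplace approximations \cite{NH,CSV,LCM}. Much less is known when the competing models are infinite dimensional.

General results were obtained by Ghosal, Lember and van der Vaart \cite{GLV} for density estimation, and by Yang and Pati \cite[Theorem 4]{YP} for arbitrary experiments and for both regular and fractional posteriors. The latter theory has since been used for tree priors \cite{LRW}. Its central hypothesis is an anti-concentration condition: the negative log prior mass of a ball around the truth must be larger in an overfitted model than in the true model, by a large constant factor. To verify this for Gaussian process (GP) regression, \cite[Theorem 8]{YP} builds the true smoothness $\beta$ into the prior.

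The strongest result we know for GP priors is that of Jiang and Tokdar \cite{JT}; see also the recent survey \cite{Cai}. Their prior does not involve $\beta$. They assume instead that the truth, a function of $d$ covariates, has Sobolev smoothness $\beta>d/2$ and obeys a pointwise Fourier lower bound that caps its smoothness below $\beta(1+1/d)$. They also assume Gaussian errors, an independent Gaussian design, a fixed signal strength and $\log p\lesssim n^{d/(2\beta+d)}$. Their proof again compares prior masses of balls around the truth, following \cite{GV07,Castillo}.

Some restriction on the truth is inherent in this method. Suppose that the truth is a simple function plus a small component that oscillates too fast to be learned from $n$ observations. The true model and an overfitted model then pay almost the same approximation error, and this error can dwarf the difference between their complexities. Bounds that are accurate only up to constant factors in the exponent cannot separate the two models (Proposition~\ref{prop:fail}). Such lacunary truths are a familiar obstacle in the theory of credible sets \cite{SVZ}.

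Our aim is a theory in which the common approximation error cancels. We divide the wrong models into cells, attach an \emph{anchor} to each cell, and take likelihood ratios with respect to the anchor. Theorem~\ref{thm:main} gives consistency under the resulting relative anti-concentration condition. It contains both parts of \cite[Theorem 4]{YP}, which correspond to placing every anchor at the truth. Theorem~\ref{thm:uniform} shows that if each anchor is a stationary point of the expected log-likelihood within its cell, then the error bound reduces to a quantity determined by the prior. For GP priors we obtain three consequences.
\begin{enumerate}
\item Irrelevant covariates are excluded uniformly over all bounded sparse regression functions, with no condition on smoothness, signal strength or $p$ (Theorem~\ref{thm:fp}). Logistic and Poisson regression are included.
\item Exact selection holds at every such function when $\log p=o(n)$, and uniformly over H\"older balls of unknown smoothness when the signal exceeds the adaptive estimation rate (Theorem~\ref{thm:exact}).
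\item For Gaussian errors and $\beta>d/2$, the same is true on H\"older balls for the untruncated process with the customary model weights, for $\log p\le n^{\tau}$ with any $\tau<1/2$ (Theorem~\ref{thm:gauss}).
\end{enumerate}
None of these results assumes a lower bound on the roughness of the truth.

Several of our tools are borrowed. Likelihood ratios and tests relative to a point other than the truth come from the misspecification theory of Kleijn and van der Vaart \cite{KV}. Combining local tests over shells goes back to Le Cam and Birg\'e \cite{LeCam,Birge}, sums over the cells of a cover appear in \cite{Walker}, and the estimates for shifted Gaussian balls are those of \cite{KLL,VZ08}. What is new is the simultaneous use of many anchors, together with a comparison of two GP priors of different dimensions at the same bandwidth (Lemmas~\ref{lem:anti} and~\ref{lem:compare}).

In \S\ref{sec:back} we formulate the problem and recall the conditions of \cite{YP}. The general theorems are in \S\ref{sec:general} and \S\ref{sec:unif}, the application is in \S\ref{sec:reg}, and two counterexamples are in \S\ref{sec:examples}. The proofs follow in \S\ref{sec:proofs}, with the GP estimates collected in Appendix~\ref{app:gp}.

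\subsection{Notations}

We write $[p]=\{1,\dots,p\}$, $x_I=(x_j)_{j\in I}$ and $L=\log n$. The supremum norm is $\|\cdot\|_\infty$, and $\dist(f,V)$ is the distance from $f$ to a set $V$ in that norm. The Hellinger distance is $d_H$, and $\|\cdot\|_{C^\beta}\ge\|\cdot\|_\infty$ is the H\"older norm. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Background and problem formulation}\label{sec:back}

The data $\data$ have a density indexed by $\theta\in\Theta$, and $p_\theta$ denotes this density evaluated at $\data$. The true parameter is $\theta^*$, with probability $\Prob_*$ and expectation $\E_*$. There are countably many models $\Theta_\lambda$, each with a prior weight $\pi_\lambda$ and a prior $\Pi_\lambda$. We let $\theta$ record its model index and any hyperparameters, so that the joint prior $\Pi=\sum_\lambda\pi_\lambda\Pi_\lambda$ is a measure on $\Theta$. All these objects may depend on $n$. For a fixed $\alpha\in(0,1]$, put
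\[
\Pi_\alpha(\F\mid\data)=\frac{\int_{\F}p_\theta^\alpha\,\Pi(d\theta)}{\int_\Theta p_\theta^\alpha\,\Pi(d\theta)}.
\]
This is the regular posterior if $\alpha=1$ and a fractional posterior otherwise. Let $\lambda^*$ index the smallest model containing the true distribution. The other models that contain it are called overfitted.

\paragraph{Definition:} The procedure is \emph{model selection consistent} if $\E_*\Pi_\alpha(\lambda=\lambda^*\mid\data)\to1$.

\medskip
Let $B_n(\theta^*,\eps)$ be the set of $\theta$ for which $\log(p_{\theta^*}/p_\theta)$ has mean and variance at most $n\eps^2$. Let $d_n$ be a semimetric if $\alpha=1$. If $\alpha<1$, let $nd_n^2$ be the R\'enyi divergence, so that $\E_*(p_\theta/p_{\theta^*})^\alpha=\exp\{-(1-\alpha)nd_n^2(\theta,\theta^*)\}$. Theorem 4 of \cite{YP} proves consistency under the following conditions, where $n\eps_n^2\to\infty$ and $M,H$ are sufficiently large.
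\begin{itemize}
\item[B1.] $\pi_{\lambda^*}\ge e^{-n\eps_n^2}$ and $\Pi_{\lambda^*}(B_n(\theta^*,\eps_n))\ge e^{-cn\eps_n^2}$.
\item[B2.] Each overfitted $\lambda$ has a radius $\rho_\lambda\ge M\eps_n$ with $\Pi_\lambda(d_n(\theta,\theta^*)\le\rho_\lambda)\le e^{-Hn\eps_n^2}$.
\item[B3.] For every other $\lambda\ne\lambda^*$, we have $d_n(\theta,\theta^*)\ge\rho_\lambda\ge M\eps_n$ on $\Theta_\lambda$.
\item[B4.] If $\alpha=1$, testing and entropy conditions hold. They are used to produce sieves $\F_{n,\lambda}$ and tests $\phi_\lambda$ with $\sum_{\lambda\neq\lambda^*}\E_*\phi_\lambda\to0$, $\Pi_\lambda(\F_{n,\lambda}^c)\le e^{-bn\rho_\lambda^2}$, and $\E_\theta(1-\phi_\lambda)\le e^{-bn\rho_\lambda^2}$ whenever $\theta\in\F_{n,\lambda}$ and $d_n(\theta,\theta^*)\ge\rho_\lambda$. Here $b>0$ is a constant.
\end{itemize}

\section{Model selection consistency through anchored covers}\label{sec:main}

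We first state the general consistency theorem, then a version that is uniform in the truth, and then the application to variable selection.

\subsection{Bayesian model selection consistency}\label{sec:general}

From now on, $d_n$ is any nonnegative measurable discrepancy.

\paragraph{Definition:} An \emph{anchored cover} of $\F\subset\Theta$ is a countable family of measurable cells $\F_s$ whose union contains $\F$. Each cell has an anchor $\eta_s\in\Theta$ with $p_{\eta_s}>0$ almost surely under $\Prob_*$, a radius $r_s\in(0,\infty]$, and a reference set $U_s\subset\Theta$ with $\Pi(U_s)>0$. The \emph{core} and the \emph{tilt} of the cell are
\[
\F_s^\circ=\{\theta\in\F_s:d_n(\theta,\eta_s)<r_s\},\qquad
T_s=\max\Big\{0,\ \sup_{\theta\in\F_s^\circ}\log\E_*(p_\theta/p_{\eta_s})^\alpha\Big\}.
\]

\paragraph{Assumption C1 (Reference sets):} There are numbers $K_s\ge0$ such that, with $\Prob_*$-probability at least $1-\gamma_n$,
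\[
\frac1{\Pi(U_s)}\int_{U_s}\log\frac{p_{\eta_s}}{p_\theta}\,\Pi(d\theta)\le K_s\quad\text{for all }s.
\]
Thus $U_s$ fits the data nearly as well as the anchor does. Neither of them has to be close to $\theta^*$.

\paragraph{Assumption C2 (Tests relative to the anchors):} There are $b>0$ and tests $\phi_s$ such that
\[
\E_*\big[(p_\theta/p_{\eta_s})^\alpha(1-\phi_s)\big]\le e^{-bnr_s^2}\quad\text{for all }\theta\in\F_s\setminus\F_s^\circ.
\]

\paragraph{Assumption C3 (Relative prior anti-concentration):}
\[
\Delta_n:=\sum_s e^{K_s}\,\frac{e^{T_s}\,\Pi(\F_s^\circ)+e^{-bnr_s^2}\,\Pi(\F_s)}{\Pi(U_s)}\to0 .
\]
Only ratios of prior masses occur in C3. The cost of reaching an anchor may be arbitrarily large, provided that the cell and its reference set share it.

\begin{theorem}[Model selection consistency]\label{thm:main}
Let $\alpha\in(0,1]$. If an anchored cover of $\F$ satisfies C1 and C2, then
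\begin{equation}\label{eq:main}
\E_*\Pi_\alpha(\F\mid\data)\le\gamma_n+\sum_s\E_*\phi_s+\Delta_n .
\end{equation}
In particular, the procedure is model selection consistent if $\{\lambda\ne\lambda^*\}$ has anchored covers satisfying C1--C3 with $\gamma_n+\sum_s\E_*\phi_s\to0$.
\end{theorem}

\begin{corollary}\label{cor:YP}
Conditions B1--B4 for $\alpha=1$, and B1--B3 for $\alpha<1$, imply the conditions for consistency in Theorem~\ref{thm:main}, with all anchors equal to $\theta^*$.
\end{corollary}

\subsection{Bounds that are uniform in the truth}\label{sec:unif}

An anchor other than $\theta^*$ is useful only if the tests in C2 exist and the tilt is small. The next assumption guarantees both.

\paragraph{Assumption C4 (Stationary anchors):} The discrepancy $d_n$ is a semimetric, the densities are positive, and there are constants $0<c_1\le1\le C_1$ and numbers $N_s\geq0$ with the following properties.
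\begin{enumerate}
\item For $\theta,\theta'\in\F_s\cup\{\eta_s\}$ and $t\in(0,1]$,
\begin{equation}\label{eq:stat}
\frac1t\log\E_*\Big(\frac{p_\theta}{p_{\theta'}}\Big)^t\le C_1+C_1n\,d_n(\theta',\eta_s)\,d_n(\theta,\theta')-(c_1-C_1t)\,n\,d_n^2(\theta,\theta').
\end{equation}
\item For $\eps\ge r_s$, any subset of $\{\theta\in\F_s:d_n(\theta,\eta_s)\le2\eps\}$ whose points are more than $c_1\eps/(16C_1)$ apart has at most $e^{N_s}$ elements.
\end{enumerate}
Letting $t\to0$ with $\theta'=\eta_s$ in \eqref{eq:stat} shows that, up to a constant, the anchor maximizes the expected log-likelihood over its cell. The number $N_s$ is a local dimension.

\begin{theorem}[Stationary anchors]\label{thm:uniform}
Under C4 there are $b,C_2>0$, depending only on $c_1,C_1,\alpha$, with the following property. If $nr_s^2\ge C_2(1+N_s)$ for all $s$, then C2 holds with
\[
\E_*\phi_s\le e^{-bnr_s^2},\qquad\text{and}\qquad T_s\le2C_1nr_s^2 .
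\]
\end{theorem}

After these bounds are substituted, $\theta^*$ no longer appears on the right side of \eqref{eq:main}. The same bound therefore holds for every truth under which the cover satisfies C1 and C4. In the application below, one cover serves all bounded functions of the relevant covariates.

\subsection{Application to high dimensional nonparametric regression}\label{sec:reg}

Let $(X^i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$, where $X$ has law $\mu$ on $[0,1]^p$ and $p=p_n\ge2$. Given $X=x$, the response has density
\[
\exp\{yf(x)-\psi(f(x))\}
\]
with respect to a fixed measure, where $\psi$ is finite on $\R$ and $\psi''>0$. This covers logistic and Poisson regression. It also covers Gaussian errors with known variance $\sigma^2$, on dividing the response by $\sigma^2$ and taking $\psi(t)=t^2/(2\sigma^2)$. We write $\|\cdot\|$ for the norm of $L_2(\mu)$, and we fix $d_0\ge1$ and $c_0>0$.

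\paragraph{Assumption NP (Sparsity and design):} The truth $f^*$ is a measurable function of $x_{I^*}$, where $|I^*|\le d_0$. The vectors $X_{I^*}$ and $X_{[p]\setminus I^*}$ are independent. For $|I|\le d_0$, the law of $X_I$ is at least $c_0$ times Lebesgue measure on $[0,1]^I$.

\medskip
Both \cite{YP} and \cite{JT} take all coordinates to be independent and identically distributed. Assumption NP allows dependence among the relevant covariates and among the irrelevant ones. We measure the signal strength by
\[
\delta(f^*)=\min_{j\in I^*}\big\|f^*-\E[f^*(X)\mid X_{I^*\setminus\{j\}}]\big\|,
\]
with $\min\emptyset=\infty$. It is positive exactly when no covariate can be removed from $I^*$.

The models are the sets $I\subset[p]$ with $|I|\le d_0$. For some $\kappa\ge0$, their weights satisfy
\[
c\,p^{-\kappa|I|}\le\pi_I/\pi_\emptyset\le C\,p^{-\kappa|I|}.
\]
The weights of \cite{YP} have $\kappa=1$. Given $I$ with $|I|=D\geq1$, an inverse bandwidth $A$ is drawn from a fixed density $g_D$ on $[1,\infty)$ such that
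\begin{equation}\label{eq:hyper}
c\,e^{-Cw_D(a)}\le g_D(a)\le C\,e^{-cw_D(a)},\qquad w_D(a)=a^D\log^{q_D}(ea),\quad q_D\ge0 .
\end{equation}
A Gamma law for $A^D$, as in \cite{VZ09,YP}, has tails with $q_D=0$, and the tails in \cite{JT} have $q_D=D+1$. Given $A=a$, the function $f$ is the centred GP $W_I^a$ with covariance $\exp(-a^2|x_I-x_I'|^2)$. For $I=\emptyset$ this is a standard normal constant; then $A$ plays no role and we set $g_0(a)=a^{-2}$.

We call this the \emph{untruncated prior}. The \emph{truncated prior} conditions $(A,f)$ within each model on $\|f\|_\infty\le B$ for a fixed $B>0$, as is done in \cite{YT,YP}. Neither prior involves the smoothness of $f^*$. All results below hold for every $\alpha\in(0,1]$.

\begin{theorem}[Uniform exclusion of irrelevant covariates]\label{thm:fp}
Use the truncated prior with $q_D\ge D+1$ for all $D$. There is a constant $\kappa_0$, depending only on $\psi,B,\alpha$, such that if either $\kappa\ge\kappa_0$ or $\log p=O(\log n)$, then
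\[
\sup\ \E_*\Pi_\alpha(I\not\subset I^*\mid\data)=O(n^{-t})\quad\text{for every }t>0.
\]
The supremum is over all $(I^*,\mu,f^*)$ satisfying NP and $\|f^*\|_\infty\le B$.
\end{theorem}

For $\beta>0$ and $1\le d\le d_0$, define
\begin{equation}\label{eq:rate}
\eps_n=n^{-\beta/(2\beta+d)}L^{\max(q_d,\,d+1)/2}+\sqrt{(\log p)/n}.
\end{equation}
Let $\mathcal C(\beta,d,R,\delta)$ be the class of $(I^*,\mu,f^*)$ that satisfy NP with $|I^*|=d$, $\|f^*\|_{C^\beta}\le R$ and $\delta(f^*)\ge\delta$. When the prior is truncated, we also require $\|f^*\|_\infty\le B$.

\begin{theorem}[Variable selection consistency at every truth]\label{thm:exact}
Assume the conditions of Theorem~\ref{thm:fp} and $\log p=o(n)$. Then $\E_*\Pi_\alpha(I=I^*\mid\data)\to1$:
\begin{enumerate}
\item whenever NP holds, $\|f^*\|_\infty\le B$, $\delta(f^*)>0$, and neither the law of $X_{I^*}$ nor $f^*$, as a function of $x_{I^*}$, changes with $n$;
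\item uniformly over $\mathcal C(\beta,d,R,M\eps_n)$, for every $\beta,d,R$ and a sufficiently large constant $M$.
\end{enumerate}
\end{theorem}

The range of $p$ cannot be enlarged. Under the uniform design, the $p$ laws of $\data$ given by $f^*(x)=tx_j$, $j\in[p]$, have Kullback--Leibler divergences at most $Cnt^2$. By Fano's inequality, no method identifies $j$ consistently if $nt^2$ is a small multiple of $\log p$ along a subsequence. So $\log p=o(n)$ is necessary in part 1, and the term $\sqrt{(\log p)/n}$ is necessary in part 2. See \cite{CD} for sharper lower bounds and for frequentist selection procedures.

The next result needs neither truncation nor a large $\kappa$.

\begin{theorem}[Gaussian errors]\label{thm:gauss}
Let the errors be Gaussian, and use either prior, with any $q_D\ge0$ and any $\kappa\ge1$. Suppose that $\beta>d/2$ and $\log p\le n^\tau$ for some $\tau<1/2$. Then $\E_*\Pi_\alpha(I=I^*\mid\data)\to1$ uniformly over $\mathcal C(\beta,d,R,ML^{d_0}\eps_n)$, for every $R$ and a sufficiently large constant $M$.
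\end{theorem}

Compared with \cite{JT}, Theorem~\ref{thm:gauss} removes the Fourier lower bound, allows the signal to vanish, and permits more covariates, since $d/(2\beta+d)<1/2$. Two features of their setting are not reproduced here. They allow the largest model size to grow slowly, whereas our $d_0$ is fixed, as in \cite{YP}. They also place the process on $\R^p$, with $N(0,\xi^2)$ covariates and $\xi^2>2/e$. Applying the $N(0,2/e)$ distribution function to each covariate turns that design into one satisfying NP. Their regression functions are bounded, so after this transformation Theorem~\ref{thm:exact}(1) covers each of their data generating laws, provided that $B\ge\|f^*\|_\infty$.

\subsection{Two counterexamples}\label{sec:examples}

In this subsection $p=d_0=2$, the errors are standard normal, and the prior is a fixed truncated prior with $q_D=D+1$.

\begin{proposition}[Failure of anti-concentration at the truth]\label{prop:fail}
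Let the design be uniform. There is a nonconstant, infinitely differentiable function $f^*$ of $x_1$, with $\|f^*\|_\infty\le B$, for which no constants $c,H>0$ and no positive sequence $\eps_n$ satisfy both
\[
\Pi_{\{1\}}(\|f-f^*\|\le\eps_n)\ge e^{-cn\eps_n^2}\quad\text{and}\quad
\Pi_{\{1,2\}}(\|f-f^*\|\le24\eps_n)\le e^{-Hn\eps_n^2}
\]
for all large $n$.
\end{proposition}

For functions bounded by $B$, the Kullback--Leibler and R\'enyi divergences are of order $n\|f-f^*\|^2$. So B1 and B2 are incompatible at this $f^*$, while Theorem~\ref{thm:exact}, which is derived from Theorem~\ref{thm:main}, gives consistency there. Hence Theorem~\ref{thm:main} strictly extends \cite[Theorem 4]{YP}.

\begin{proposition}[Independence cannot be dropped]\label{prop:dep}
There are a nonconstant continuous function $f^*$ of $x_1$, with $\|f^*\|_\infty\le B$, and a continuous design density with values in $[1/2,3/2]$, such that $\limsup_n\E_*\Pi_\alpha(2\in I\mid\data)=1$.
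\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:YP}}

On the event in C1, Jensen's inequality gives $\int p_\theta^\alpha\,\Pi(d\theta)\ge\Pi(U_s)e^{-K_s}p_{\eta_s}^\alpha$ for every $s$. On that event, therefore,
\[
\Pi_\alpha(\F\mid\data)\le\sum_s\Big\{\phi_s+\frac{e^{K_s}}{\Pi(U_s)}\int_{\F_s}\Big(\frac{p_\theta}{p_{\eta_s}}\Big)^\alpha(1-\phi_s)\,\Pi(d\theta)\Big\}.
\]
The integrand has expectation at most $e^{T_s}$ on $\F_s^\circ$, and at most $e^{-bnr_s^2}$ on the rest of the cell. Tonelli's theorem gives \eqref{eq:main}.

For the corollary, take $\eta_s=\theta^*$, so that $T_s=0$, and take $U_s=\{\lambda=\lambda^*\}\cap B_n(\theta^*,\eps_n)$ for all $s$. The average in C1 has mean and variance at most $n\eps_n^2$. By Chebyshev's inequality, C1 holds with $K_s=2n\eps_n^2$ and $\gamma_n=1/(n\eps_n^2)$.

If $\alpha<1$, use the cells $\Theta_\lambda$, $\lambda\ne\lambda^*$, with radii $\rho_\lambda$, zero tests and $b=1-\alpha$. If $\alpha=1$, use the cells $\F_{n,\lambda}$ with radii $\rho_\lambda$ and tests $\phi_\lambda$, together with the cells $\Theta_\lambda\setminus\F_{n,\lambda}$ with infinite radii and zero tests. In both cases C2 holds, and
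\[
\Delta_n\le e^{(3+c)n\eps_n^2}\big(e^{-Hn\eps_n^2}+2e^{-bM^2n\eps_n^2}\big)\to0
\]
for large $H$ and $M$. \qed

\subsection{Proof of Theorem~\ref{thm:uniform}}

Fix $s$ with $r_s<\infty$; otherwise take $\phi_s=0$. Put $\zeta=c_1/(16C_1)$, $t_0=c_1/(4C_1)$ and $\rho_j=2^jr_s$ for $j\ge0$. In the shell $\{\theta\in\F_s:\rho_j\le d_n(\theta,\eta_s)<2\rho_j\}$, choose a maximal set $\mathcal N_j$ of points more than $\zeta\rho_j$ apart. It has at most $e^{N_s}$ elements. Let $\phi_s$ be the indicator of the event that
\[
p_{\theta'}/p_{\eta_s}>e^{-c_1n\rho_j^2/2}\quad\text{for some $j\ge0$ and some $\theta'\in\mathcal N_j$}.
\]
Markov's inequality and \eqref{eq:stat}, applied to the pair $(\theta',\eta_s)$ with $t=t_0$, give
\[
\E_*\phi_s\le\sum_{j\ge0}\exp\{N_s+t_0C_1-t_0c_1n\rho_j^2/4\}\le e^{-t_0c_1nr_s^2/8}
\]
when $C_2$ is large.

Now let $\theta$ lie in the $j$th shell, and choose $\theta'\in\mathcal N_j$ with $d_n(\theta,\theta')\le\zeta\rho_j$. By \eqref{eq:stat} with $t=\alpha$, and since $C_1(2\zeta+\zeta^2)\le3c_1/16$,
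\[
\E_*\Big[\Big(\frac{p_\theta}{p_{\eta_s}}\Big)^\alpha(1-\phi_s)\Big]
\le e^{-\alpha c_1n\rho_j^2/2}\,\E_*\Big(\frac{p_\theta}{p_{\theta'}}\Big)^\alpha
\le e^{\alpha(C_1-5c_1n\rho_j^2/16)}\le e^{-\alpha c_1nr_s^2/4},
\]
provided that $C_2\ge16C_1/c_1$. Take $b=\min(t_0c_1/8,\alpha c_1/4)$. Finally, \eqref{eq:stat} with $\theta'=\eta_s$ and $t=\alpha$ gives $T_s\le C_1+C_1nr_s^2\le2C_1nr_s^2$. \qed

\subsection{Proof of Theorem~\ref{thm:fp}}\label{sec:prooffp}

From here on $n$ is large. Constants, and the threshold for $n$, may depend on $\psi,B,\alpha,c_0,d_0$, on the constants of the prior and on those in the hypotheses. They do not depend on $p$, $I^*$, $\mu$, $f^*$ or the cell.

Let $\bar f$ be the function of $x_{I^*}$ obtained by integrating $f$ against the law of $X_{[p]\setminus I^*}$. By NP, this is the conditional expectation given $X_{I^*}$. The following lemma, which does not involve the prior, shows that $\bar f$ is the right anchor for $f$.

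\begin{lemma}\label{lem:stat}
Let $f^*,f,g,\eta$ be bounded by $B$, where $\eta$ is a function of $x_{I^*}$, $\|\bar f-\eta\|_\infty\le1/n$ and $\|\bar g-\eta\|_\infty\le1/n$. Then \eqref{eq:stat} holds for $(\theta,\theta',\eta_s)=(f,g,\eta)$ and $d_n(f,g)=\|f-g\|$, with $c_1$ and $C_1$ depending only on $\psi$ and $B$.
\end{lemma}

\begin{proof}
Let $Z$ be the log-likelihood ratio of $f$ to $g$ for one observation. Then $|Z|\le(|Y|+C)|f-g|(X)$, and every exponential moment of $|Y|$ given $X$ is bounded. From $e^z\le1+z+z^2e^{|z|}$ we obtain
\[
\log\E_*e^{tZ}\le t\,\E_*Z+Ct^2\|f-g\|^2,\qquad 0<t\le1.
\]
Strong convexity of $\psi$ on $[-B,B]$ gives
\[
\E_*Z\le\int\{\psi'(f^*)-\psi'(\eta)\}(f-g)\,d\mu+\int\{\psi'(\eta)-\psi'(g)\}(f-g)\,d\mu-c_1\|f-g\|^2 .
\]
In the first integral, the factor in braces depends only on $x_{I^*}$. We may therefore replace $f-g$ by $\bar f-\bar g$, and the integral is at most $C/n$. The second integral is at most $C\|g-\eta\|\,\|f-g\|$. Multiplying by $n$ finishes the proof.
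\end{proof}

Let $k$ range over $\{1,2,4,\dots\}$, and let $k(A)$ be the value for which $k\le A<2k$. Put
\[
m_k=k\sqrt L+L,\qquad J=\lceil k/\sqrt L\rceil .
\]
Split each axis into $J$ equal intervals. Let $V_{I,k}$ be the space of functions of $x_I$ that are, on each of the resulting cubes, polynomials of degree at most $20d_0L$ in each variable. Then $\dim V_{I,k}\le Cm_k^{|I|}$.

\paragraph{Step 1 (The cover):} Fix a model $I\not\subset I^*$, and write $D=|I|$, $I_0=I\cap I^*$ and $l=D-|I_0|\ge1$. Fix $k$ with $k^D\le n$, and put $N=m_k^D$. Then $N\ge Lm_k^{|I_0|}\ge L$. Define
\[
\mathcal G=\{f\in C[0,1]^I:\ \|f\|_\infty\le B,\ \dist(f,V_{I,k})\le n^{-2}\}.
\]
The map $f\mapsto\bar f$ contracts the supremum norm and sends $V_{I,k}$ into its subspace $V_{I_0,k}$. Let $\eta$ range over a maximal subset of $\{\bar f:f\in\mathcal G\}$ whose points are at least $1/n$ apart in supremum norm. Each $\eta$ lies in $\mathcal G$ and within $n^{-2}$ of $V_{I_0,k}$. By a volume argument, there are at most $\exp(CLm_k^{|I_0|})\le e^{CN}$ such points. For $s=(I,k,\eta)$, take the anchor $\eta$ and set
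\begin{align*}
\F_s&=\{(I,A,f):\ k(A)=k,\ f\in\mathcal G,\ \|\bar f-\eta\|_\infty<1/n\},\\
U_s&=\{(I_0,A,f):\ k(A)=k,\ \|f\|_\infty\le B,\ \|f-\eta\|_\infty\le5/n\},\\
nr_s^2&=N\log L+b^{-1}l\log p .
\end{align*}
Here $b$ is the constant of Theorem~\ref{thm:uniform} for the values $c_1,C_1$ in Lemma~\ref{lem:stat}.

By Chernoff's bound, the event $\Omega=\{\sum_i|Y_i|\le Cn\}$ has probability at least $1-e^{-n}$ for a suitable $C$. On $\Omega$,
\begin{equation}\label{eq:lip}
|\log(p_f/p_g)|\le Cn\|f-g\|_\infty\quad\text{whenever }\|f\|_\infty,\|g\|_\infty\le B .
\end{equation}
Thus C1 holds with $K_s=C$ and $\gamma_n=e^{-n}$. Lemma~\ref{lem:stat} gives the first part of C4. The cell lies within $n^{-2}$ of $V_{I,k}$ and $r_s\ge n^{-1/2}$, so a volume argument gives the second part with $N_s=CN$. Since $\log L\to\infty$, Theorem~\ref{thm:uniform} applies.

\paragraph{Step 2 (Prior ratios):} Since $|I_0|<D$, condition \eqref{eq:hyper} implies $g_D(a)\le Ce^{-cw_D(a)}g_{|I_0|}(a)$ for all $a\ge1$. The normalizing constants of the truncated priors are positive and depend only on the model size. Integrating the inequality of Lemma~\ref{lem:compare} over $a\in[k,2k)$ therefore gives
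\begin{equation}\label{eq:ratio1}
\Pi(\F_s)/\Pi(U_s)\le p^{-\kappa l}\,e^{CN-cw_D(k)} .
\end{equation}
For the core, first condition on $\overline{W_I^a}$ and apply Lemma~\ref{lem:anti}. The same integration then gives
\begin{equation}\label{eq:ratio2}
\Pi(\F_s^\circ)/\Pi(U_s)\le p^{-\kappa l}\,e^{CN-L^{3/4}N}\qquad\text{if }r_s\le n^{-1/8}.
\end{equation}

\paragraph{Step 3 (The cores):} We claim that
\begin{equation}\label{eq:core}
e^{T_s}\,\Pi(\F_s^\circ)/\Pi(U_s)\le p^{-l}e^{-N\log L}.
\end{equation}
Put $\kappa_0=2+2C_1/b$. Since $T_s\le2C_1nr_s^2$, we have $e^{T_s}p^{-\kappa l}\le p^{-2l}e^{CN\log L}$ when $\kappa\ge\kappa_0$. This also holds for any $\kappa\geq0$ when $\log p=O(L)$, because then $l\log p\le CN$. There are three cases.
\begin{itemize}
\item If $r_s\le n^{-1/8}$, then \eqref{eq:core} follows from \eqref{eq:ratio2}.
\item If $N\ge\sqrt n$, then $k\ge n^c$. Hence $N\le Ck^DL^{D/2}$ and $w_D(k)\ge ck^DL^{D+1}\ge cLN$, and \eqref{eq:core} follows from \eqref{eq:ratio1}.
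\item If $r_s>n^{-1/8}$ and $N<\sqrt n$, then $l\log p\ge bn^{3/4}/2$. The spare factor $p^{-l}$ absorbs $e^{CN\log L}$, and \eqref{eq:core} follows from \eqref{eq:ratio1}.
\end{itemize}

\paragraph{Step 4 (Summation):} We have $e^{-bnr_s^2}=p^{-l}e^{-bN\log L}$, and each pair $(I,k)$ has at most $e^{CN}$ anchors. By \eqref{eq:ratio1} and \eqref{eq:core}, the pair contributes at most $p^{-l}e^{-cN\log L}$ to $\sum_s\E_*\phi_s+\Delta_n$. There are at most $2L$ values of $k$, and $\sum_Ip^{-l}\le2^{d_0}e$. Since $N\geq L$, Theorem~\ref{thm:main} yields
\[
\E_*\Pi_\alpha\Big(\bigcup_s\F_s\,\Big|\,\data\Big)\le e^{-n}+CLe^{-cL\log L}.
\]
At a point of $\{I\not\subset I^*\}$ that is not covered, either $A^{|I|}>n$, or $A^{|I|}\le n$ and $\dist(f,V_{I,k(A)})>n^{-2}$. By \eqref{eq:hyper} and Lemma~\ref{lem:approx}(i), these points have prior mass at most $Ce^{-cnL}$. By \eqref{eq:lip}, their posterior mass on $\Omega$ is at most $Ce^{Cn-cnL}$. All these bounds are $O(n^{-t})$ for every $t$. \qed

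\subsection{Proof of Theorem~\ref{thm:exact}}

We need a contraction lemma of the standard type \cite{GGV,YT}.

\begin{lemma}\label{lem:contract}
Let the prior be truncated or the errors be Gaussian. Suppose that $\|f^*\|_\infty\le B$, and that $\eps_n\to0$ is any sequence with $n\eps_n^2\ge\max(n^c,\log p)$ and
\begin{equation}\label{eq:mass}
\Pi_{I^*}(\|f\|_\infty\le B,\ \|f-f^*\|\le\eps_n)\ge e^{-Cn\eps_n^2}.
\end{equation}
Put $\tilde\eps_n=\eps_n$ if $q_D\ge D+1$ for all $D$, and $\tilde\eps_n=L^{d_0}\eps_n$ otherwise. Let $\mathcal E_n$ be the set of $(I,A,f)$ with
\[
A^{|I|}\le M_1n\eps_n^2,\qquad\dist(f,V_{I,k(A)})\le n^{-2},\qquad\int\min\{1,(f-f^*)^2\}\,d\mu\le M_1\tilde\eps_n^2 .
\]
For a large constant $M_1$, we have $\E_*\Pi_\alpha(\mathcal E_n\mid\data)\to1$, uniformly over the truths satisfying these hypotheses.
\end{lemma}

\begin{proof}
Let $U$ be the part of model $I^*$ described in \eqref{eq:mass}. Since $\pi_{I^*}\ge cp^{-(\kappa+1)d_0}$, we have $\Pi(U)\ge e^{-Cn\eps_n^2}$. On $U$, the mean and variance of $\log(p_{f^*}/p_f)$ are at most $Cn\eps_n^2$. So C1 holds for the anchor $f^*$ and the reference set $U$, with $K_s=Cn\eps_n^2$ and $\gamma_n\le C/(n\eps_n^2)$.

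For a constant $K$, let $\mathcal S$ be the set of $(I,A,f)$ with
\[
w_{|I|}(A)\le Kn\eps_n^2,\qquad \dist(f,V_{I,k(A)})\le n^{-2},\qquad \|f\|_\infty\le n^{12d_0}.
\]
The first condition is omitted for $I=\emptyset$, and the last bound is replaced by $B$ for the truncated prior. By \eqref{eq:hyper} and Lemma~\ref{lem:approx}(i), $\Pi(\mathcal S^c)\le Ce^{-cKn\eps_n^2}$.

The $(1/n)$-entropy of $\mathcal S$ in supremum norm is at most $C(\log p+L\max m_k^D)$, where the maximum is over the pairs $(D,k)$ occurring in $\mathcal S$. This is at most $C_Kn\tilde\eps_n^2$. Indeed, $Lm_k^D\le CL^{D+1}k^D$ always holds. If $q_D\ge D+1$, the right side is at most $Cw_D(k)$ when $k^D\ge(n\eps_n^2)^{1/2}$, and at most $n\eps_n^2$ otherwise.

For functions bounded by $B$, and for all functions when the errors are Gaussian, the Hellinger distance for one observation satisfies
\[
c\int\min\{1,(f-g)^2\}\,d\mu\le d_H^2(f,g)\le C\int\min\{1,(f-g)^2\}\,d\mu .
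\]
We now use the following fact \cite[\S7]{GGV}. Suppose that a set of laws is covered by $e^{n\eps^2}$ Hellinger balls of radius $\eps$, where $n\eps^2\ge1$. Then for all large $M$ there is a test whose type I error, and whose type II error at each member at distance at least $M\eps$ from the truth, are at most $e^{-cM^2n\eps^2}$. By Jensen's inequality, $\E_*[(p_f/p_{f^*})^\alpha(1-\phi)]\le\{\E_f(1-\phi)\}^\alpha$, so such a test satisfies C2.

Apply Theorem~\ref{thm:main} with $d_n=d_H$ and two cells anchored at $f^*$: the cell $\mathcal S^c$ with infinite radius, and the cell $\mathcal S\cap\{d_H(f,f^*)\ge M\tilde\eps_n\}$ with radius $M\tilde\eps_n$. Choosing first $K$ and then $M$ large makes \eqref{eq:main} tend to zero. The complement of the two cells lies in $\mathcal E_n$ when $M_1$ is large.
\end{proof}

If $I\not\supset I^*$ and $f$ depends only on $x_I$, then $\bar f$ omits some covariate of $I^*$. Hence
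\begin{equation}\label{eq:gap}
\|f-f^*\|\ge\|\bar f-f^*\|\ge\delta(f^*).
\end{equation}
For the prior of the theorem, $\|f-f^*\|\le C\eps_n$ on $\mathcal E_n$. By \eqref{eq:gap}, Lemma~\ref{lem:contract} and Theorem~\ref{thm:fp}, it suffices to find $\eps_n$ as in Lemma~\ref{lem:contract} with $\delta(f^*)>C\eps_n$. In part 2, the sequence \eqref{eq:rate} qualifies by Lemma~\ref{lem:mass}.

In part 1, $f^*$ is a limit in $L_2(\mu)$ of continuous functions of $x_{I^*}$ with supremum norm less than $B$. The process $W_{I^*}^a$ has full support in $C[0,1]^{I^*}$. Hence, for every $t>0$, $\Pi_{I^*}(\|f-f^*\|\le t)$ is positive and does not depend on $n$. Since $\log p=o(n)$, any sequence $\eps_n$ that tends to zero slowly enough qualifies. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

For the untruncated prior, set $B=2R+5$. By Lemma~\ref{lem:mass}, Lemma~\ref{lem:contract} applies with the sequence \eqref{eq:rate}. The conditions $\beta>d/2$ and $\tau<1/2$ give
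\begin{equation}\label{eq:fourth}
n\eps_n^4\le n^{-c}.
\end{equation}

We first show that $\|f\|_\infty\le B$ on $\mathcal E_n$ for the untruncated prior. Suppose not, and let $v\in V_{I,k(A)}$ be within $n^{-2}$ of $f$. By Lemma~\ref{lem:approx}(iii) and NP, $|v|\ge R+2$ on a set of $\mu$-measure at least $c(AL^2)^{-|I|}$. On this set $|f-f^*|\ge1$. Thus $\tilde\eps_n^2\ge cL^{-2d_0}/(n\eps_n^2)$, which contradicts \eqref{eq:fourth}.

For both priors it follows that $\|f-f^*\|\le C\tilde\eps_n$ on $\mathcal E_n$. By \eqref{eq:gap}, $I\supset I^*$ on $\mathcal E_n$ when $M$ is large.

It remains to treat $\mathcal E_n\cap\{I\not\subset I^*\}$. Steps 1 and 2 of \S\ref{sec:prooffp} hold for both priors and for all $q_D\ge0$. Keep only the cells that meet $\mathcal E_n$; they cover the set in question. For each of them,
\[
k^D\le M_1n\eps_n^2,\qquad r_s\le L^C\eps_n\le n^{-1/8},\qquad\|\eta-f^*\|\le L^C\eps_n .
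\]
The last bound holds because $\|\eta-f^*\|\le\|f-f^*\|+1/n$ for every $f$ in the cell.

These facts give a better bound on the tilt. Let $f\in\F_s^\circ$ and $h=f-\eta$. Since $\dist(h,V_{I,k})\le2n^{-2}$, Lemma~\ref{lem:approx}(iii) and NP give $\|h\|_\infty^2\le C(kL^2)^Dr_s^2$. Also $\int h(f^*-\eta)\,d\mu=\int\bar h(f^*-\eta)\,d\mu\le2B/n$. For Gaussian errors we therefore have
\[
\log\E_*\frac{p_f}{p_\eta}=n\log\int e^{h(f^*-\eta)/\sigma^2}d\mu
\le C+Cn\|h\|_\infty^2\|f^*-\eta\|^2\le C+k^DL^Cn\eps_n^4\le CN .
\]
By Jensen's inequality, $T_s\le CN$ for every $\alpha\le1$. Since $\kappa\ge1$, \eqref{eq:ratio2} now implies \eqref{eq:core}. The summation in Step 4 completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}

Let $g$ be infinitely differentiable with $\|g\|_\infty\le B$. Lemma~\ref{lem:mass}, with $d=2$ and $\beta$ arbitrarily large, shows that
\[
-\log\Pi_{\{1,2\}}(\|f-g\|\le t)=o(t^{-\rho})\quad\text{as }t\to0,\text{ for every }\rho>0 .
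\]
Start from $f_0(x)=Bx_1/2$ and $t_0=1$. Given $f_{j-1}$, choose an integer $K_j\ge2^j$ so large that $t_j=K_j^{-j}$ satisfies
\[
t_j\le t_{j-1}/10,\qquad t_j\sqrt{2K_j}\le2^{-j-4}B,\qquad\Pi_{\{1,2\}}(\|f-f_{j-1}\|\le t_j)\ge e^{-\sqrt{K_j}} .
\]
By a volume argument, the $L_2$ unit ball of the span of $\{\cos(2\pi ix_1):1\le i\le K_j\}$ contains $2^{K_j}$ points more than $1/2$ apart. For one of them, say $u_j$, the function $f_j=f_{j-1}+t_ju_j$ satisfies $\Pi_{\{1\}}(\|f-f_j\|\le t_j/4)\le2^{-K_j}$, because the corresponding balls are disjoint.

The $r$th derivative of $t_ju_j$ is bounded by $C_rK_j^{r+1/2-j}$, so $f^*=\lim f_j$ is infinitely differentiable. Since $\|f^*-f_0\|_\infty\le B/16$, it is nonconstant and bounded by $B$. Since $\|f^*-f_j\|\le t_j/9$,
\[
\Pi_{\{1\}}(\|f-f^*\|\le t_j/8)\le2^{-K_j},\qquad\Pi_{\{1,2\}}(\|f-f^*\|\le3t_j)\ge e^{-\sqrt{K_j}} .
\]
Take $n=\lceil K_j^{3/4}/t_j^2\rceil$. If $\eps_n\le t_j/8$, the first inequality of the proposition forces $K_j\log2\le cK_j^{3/4}$. If $\eps_n>t_j/8$, the second forces $HK_j^{3/4}/64\le\sqrt{K_j}$. Both fail for large $j$. \qed

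\subsection{Proof of Proposition~\ref{prop:dep}}

The argument uses successive perturbations, in the spirit of \cite{Freedman}. Let $b_0=\min(B,1)/2$. For a continuous $g$ with $\|g\|_\infty\le b_0$, let $Q_g$ be the law of $(X,Y)$ with design density $1+g(x_1)(2x_2-1)$ and regression function $g(x_1)$. Under $Q_g$, the covariate $X_1$ is uniform. The statistic $h_n=\Pi_\alpha(2\notin I\mid\data)$ is a bounded continuous function of the data.

Fix $g$ and $t>0$ with $\|g\|_\infty+t\le b_0$, and put $g_i(x_1)=g(x_1)+t\cos(2\pi ix_1)$. As the integer $i\to\infty$, $Q_{g_i}$ converges weakly to the law $Q$ obtained by replacing $g_i(X_1)$ with $g(X_1)+t\cos(2\pi U)$, where $U$ is uniform and independent of $X_1$. Under $Q$,
\[
\E[Y\mid X_1]=g(X_1),\qquad\E[(Y-g(X_1))(2X_2-1)]=t^2/6>0 .
\]
So $g$ minimizes the risk $\mathcal R(f)=\E_Q(Y-f(X))^2$ among functions of $x_1$, while adding a small positive multiple of $2x_2-1$ lowers the risk. By full support, there is $\zeta>0$ such that $\Pi(\mathcal R(f)\le\mathcal R(g)-\zeta)>0$.

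Define $\mathcal S$ as in the proof of Lemma~\ref{lem:contract}, with the condition on $A$ replaced by $A^D\le nL^{-D-3/4}$ for $D=|I|\in\{1,2\}$. Then $\Pi(\mathcal S^c)\le Ce^{-cnL^{1/4}}$, so by \eqref{eq:lip} the posterior mass of $\mathcal S^c$ tends to zero in $Q$-probability. The $(1/n)$-entropy of $\mathcal S$ in supremum norm is $O(nL^{-1/4})$. Bernstein's inequality and a union bound show that the empirical risk converges to $\mathcal R$ uniformly on $\mathcal S$, in probability. With probability tending to one, the posterior mass of $\mathcal S\cap\{2\notin I\}$ is then at most $Ce^{-\alpha\zeta n/4}$. Hence $\E_Qh_n\to0$.

Start from $f_0=b_0x_1/2$. Given $f_{j-1}$ and $0<t_j\le2^{-j-4}b_0$, apply the above with $(g,t)=(f_{j-1},t_j)$. Choose $n_j\ge j$ with $\E_Qh_{n_j}<1/j$. Then choose $f_j=g_i$, with $i$ so large that $\E_{Q_{f_j}}h_{n_j}<1/j$. The map $g\mapsto Q_g$ is continuous from the supremum norm to total variation, so this inequality persists on a closed ball around $f_j$. Choosing the later amplitudes small enough keeps $f^*=\lim f_j$ in all these balls. Then $f^*$ is continuous and nonconstant, and $\E_{Q_{f^*}}h_{n_j}<1/j$ for every $j$. \qed

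\appendix
\section{Some results on the squared exponential process}\label{app:gp}

Let $\HH_I^a$ be the reproducing kernel Hilbert space of $W_I^a$. We use the following facts \cite{KLL,VZ08,VZ09}. The space $\HH_I^a$ is dense in $C[0,1]^I$, so the process has full support. For a continuous linear functional $\Lambda$, the supremum of $\Lambda$ over the unit ball of $\HH_I^a$ equals the standard deviation of $\Lambda(W_I^a)$. For $h\in\HH_I^a$ and $t>0$,
\begin{equation}\label{eq:CM}
\Prob(\|W_I^a-h\|_\infty\le t)\ge e^{-\|h\|_{\HH}^2/2}\,\Prob(\|W_I^a\|_\infty\le t).
\end{equation}
We keep the notation of \S\ref{sec:prooffp}. In Lemmas~\ref{lem:approx}--\ref{lem:compare}, $D=|I|\le d_0$, $k^D\le n$, $a\in[k,2k]$, and $n$ is large.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item[(i)] With probability at least $1-e^{-n^3}$, we have $\dist(W_I^a,V_{I,k})\le n^{-2}$ and $\|W_I^a\|_\infty\le n^{12d_0}$.
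\item[(ii)] $\Prob(\|W_I^a\|_\infty\le1/n)\ge\exp(-CLm_k^D)$.
\item[(iii)] Each $v\in V_{I,k}$ satisfies $|v|\ge\|v\|_\infty/2$ on a set of Lebesgue measure at least $c(kL^2)^{-D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $D=0$ is immediate. Otherwise we can write $W_I^a(x)=W(ax_I)$, where $W(y)=e^{-|y|^2}\sum_\nu Z_\nu(\sqrt2y)^\nu/\sqrt{\nu!}$ and the $Z_\nu$ are independent standard normal variables. So the paths are entire. The variance of $\partial^\nu W(y)$ is $\prod_i(2\nu_i)!/\nu_i!\le4^{|\nu|}\nu!$.

On the cube with centre $z$, expand $W_I^a=\sum_\nu c_{z,\nu}u^\nu$ in the variable $u=2J(x_I-z)\in[-1,1]^D$. Since $a/J\le2\sqrt L$ and $(16L)^j/j!\le n^{16}$,
\[
\operatorname{Var}(c_{z,\nu})\le(4L)^{|\nu|}/\nu!\le4^{-|\nu|}n^{16D}.
\]
Let $S$ be a sum of absolute values of centred normal variables whose standard deviations add up to $\Sigma$. By convexity, $\E\exp\{S^2/(4\Sigma^2)\}\le\sqrt2$, so $\Prob(S>n^2\Sigma)\le\sqrt2e^{-n^4/4}$. There are at most $n$ cubes. For the coefficients with $\max_i\nu_i>20d_0L$, we have $\Sigma\le D2^Dn^{8D+1}2^{-20d_0L}\le n^{-4}$. For all the coefficients, we have $\Sigma\le2^Dn^{8D+1}\le n^{12d_0-2}$. This proves (i).

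\v Sid\'ak's inequality \cite{Sidak} states that a centred Gaussian vector satisfies $\Prob(\max_i|Z_i|\le t)\ge\prod_i\Prob(|Z_i|\le t)$. There are at most $Cm_k^D$ coefficients with $\max_i\nu_i\le20d_0L$, so they are all at most $n^{-2}$ in absolute value with probability at least $\exp(-CLm_k^D)$. On this event, the truncated series is bounded by $1/(2n)$. The remainder exceeds $n^{-2}$ with probability at most $e^{-n^3}$, and $Lm_k^D\le n^2$. This proves (ii).

For (iii), Markov's inequality for polynomials bounds each partial derivative of $v$, within each cube, by $CJL^2\|v\|_\infty$. Choose a cube on whose closure the polynomial piece attains the absolute value $\|v\|_\infty$. Then $|v|\ge\|v\|_\infty/2$ on a subcube of side $c/(JL^2)$, and $J\le k$.
\end{proof}

The next lemma measures the cost of an irrelevant covariate. Because it is conditional on the projection of the process, this cost adds to the cost of reaching the anchor.

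\begin{lemma}[Conditional anti-concentration]\label{lem:anti}
If $I\not\subset I^*$ and $\eta\in C[0,1]^I$, then almost surely
\[
\Prob\big(\|W_I^a-\eta\|\le n^{-1/8}\ \big|\ \overline{W_I^a}\big)\le\exp(-L^{3/4}m_k^D).
\]
\end{lemma}

\begin{proof}
Put $m=\lfloor m_k/(\log L)^2\rfloor\ge2$ and $\rho=e^{-a^2/m^2}$, and let $G=(\rho^{(i-j)^2})_{0\le i,j<m}$. Writing $G_{ij}=\rho^{i^2}\rho^{-2ij}\rho^{j^2}$ and using Vandermonde's formula, we obtain $\det G=\prod_{j=1}^{m-1}(1-\rho^{2j})^{m-j}$. Hence
\[
0\le\vartheta:=-\frac{\log\det G}{m}\le-\sum_{j=1}^{m-1}\log(1-\rho^{2j})\le\min\Big\{\frac{m^2}{a^2},\ m\log(1+m^2)\Big\}.
\]
The first bound in the minimum uses $-\int_0^\infty\log(1-e^{-t})\,dt=\pi^2/6$. The second uses $1-e^{-t}\ge t/(1+t)$ and $a\ge1$. Applying the first bound when $k\ge\sqrt L$, and the second otherwise, gives $\vartheta\le CL/\log L$.

Write $W=W_I^a$ and $x_I=(u,v)$, where $u$ consists of the $D-l$ relevant coordinates and $v$ of the $l$ irrelevant ones. Then
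\begin{equation}\label{eq:cov}
\operatorname{Cov}\big(W(u,v),\overline W(u')\big)=e^{-a^2|u-u'|^2}\chi(v),\qquad\chi(v)=\E\,e^{-a^2|v-X_{I\setminus I^*}|^2}\in(0,1].
\end{equation}
For $z\in[0,1/m]^D$, let $\xi_z\in\R^{m^{D-l}}\otimes\R^{m^l}$ list the values of $W-\eta$ on the grid $z+m^{-1}\{0,\dots,m-1\}^D$. Its covariance is $G^{\otimes(D-l)}\otimes G^{\otimes l}$. Let $P_z$ be a matrix with $m^l-1$ orthonormal rows, each orthogonal to the vector of values of $\chi$ on the grid in $v$. By \eqref{eq:cov}, the Gaussian vector $\xi_z'=(\mathrm{Id}\otimes P_z)\xi_z$ is independent of $\overline W$. It has dimension $N'=m^{D-l}(m^l-1)\ge m^D/2$ and covariance $\Sigma_z=G^{\otimes(D-l)}\otimes P_zG^{\otimes l}P_z^{T}$.

The largest eigenvalue of $G^{\otimes l}$ is at most its trace $m^l$. By interlacing, $\det(P_zG^{\otimes l}P_z^T)\ge m^{-l}\det G^{\otimes l}$. Therefore
\[
-\frac{\log\det\Sigma_z}{N'}\le(D-l)\vartheta+\frac{lm^l\vartheta+\log m^l}{m^l-1}\le2D\vartheta+1 .
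\]

Put $r=n^{-1/8}/\sqrt{c_0}$. By NP, on the event $\|W-\eta\|\le n^{-1/8}$ the average of $|\xi_z|^2$ over $z$ is at most $m^Dr^2$. By Jensen's inequality, the indicator of this event is at most $e^{m^D/2}$ times the average of $\exp\{-|\xi_z|^2/(2r^2)\}$. Since $|\xi_z|\ge|\xi_z'|$, bounding the density of $\xi_z'$ by its maximum gives
\[
\E\big[e^{-|\xi_z|^2/(2r^2)}\mid\overline W\big]\le\E\,e^{-|\xi_z'|^2/(2r^2)}\le r^{N'}(\det\Sigma_z)^{-1/2}.
\]
The conditional probability is thus at most $\exp\{N'(\log r+D\vartheta+3/2)\}\le e^{-N'L/10}$. Since $N'\ge cm_k^D/(\log L)^{2d_0}$, the lemma follows.
\end{proof}

\begin{lemma}[Comparison at the same bandwidth]\label{lem:compare}
Let $I\not\subset I^*$, $I_0=I\cap I^*$, and $\eta\in C[0,1]^{I_0}$ with $\|\eta\|_\infty\le B$. Then
\[
\Prob\big(\|\overline{W_I^a}-\eta\|_\infty<1/n\big)\le e^{Cm_k^D}\,\Prob\big(\|W_{I_0}^a\|_\infty\le B,\ \|W_{I_0}^a-\eta\|_\infty\le5/n\big).
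\]
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $\overline{W_I^a}$ has the law of $\omega W_{I_0}^a$ for some $\omega\in(0,1]$. Let $\mathcal O$ be the open ball of radius $1/n$ around $\eta$ in $C[0,1]^{I_0}$, and let $\varrho=\inf\{\|h\|_{\HH}:h\in\mathcal O\cap\HH_{I_0}^a\}<\infty$. If $\varrho>0$, the Hahn--Banach theorem separates $\mathcal O$ from $\{\|h\|_\HH<\varrho\}$. It gives a continuous linear functional $\Lambda$ that exceeds $\varrho\,\mathrm{sd}(\Lambda(W_{I_0}^a))$ on $\mathcal O$. So the left side is at most $e^{-\varrho^2/2}$. This bound is trivial if $\varrho=0$.

Choose $h\in\mathcal O$ with $\|h\|_\HH^2\le\varrho^2+2$, and put $h'=(1-2/(nB))h$. Then $\|h'\|_\infty\le B-1/n$ and $\|h'-\eta\|_\infty\le4/n$. The event on the right side therefore contains $\{\|W_{I_0}^a-h'\|_\infty\le1/n\}$. By \eqref{eq:CM} and Lemma~\ref{lem:approx}(ii), it has probability at least $\exp(-\varrho^2/2-1-CLm_k^{|I_0|})$. The factors $e^{-\varrho^2/2}$ cancel, and $Lm_k^{|I_0|}\le m_k^D$.
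\end{proof}

\begin{lemma}[Prior concentration]\label{lem:mass}
If $|I^*|=d$, $\|f^*\|_{C^\beta}\le R$ and $\|f^*\|_\infty\le B$, then \eqref{eq:mass} holds for both priors and all large $n$, with $\eps_n$ as in \eqref{eq:rate}.
\end{lemma}

\begin{proof}
Let $k$ be the largest power of two not exceeding $n^{1/(2\beta+d)}$, and let $a\in[k,2k]$. By \cite[Lemma 4.3]{VZ09}, there is $h\in\HH_{I^*}^a$ with $\|h-f^*\|_\infty\le Ck^{-\beta}$ and $\|h\|_\HH^2\le Ck^d$. This $h$ is the convolution of a compactly supported extension of $f^*$ with a kernel of bandwidth $1/a$, so the constants depend on $f^*$ only through $\beta$, $d$ and $R$.

Multiply $h$ by $(B-1/n)/(B+Ck^{-\beta})$. This preserves both bounds, with a new constant, and ensures $\|h\|_\infty\le B-1/n$. The ball of radius $1/n$ around $h$ in supremum norm then lies in the set in \eqref{eq:mass}. By \eqref{eq:CM}, Lemma~\ref{lem:approx}(ii) and \eqref{eq:hyper}, integrating over $a\in[k,2k]$ shows that this set has mass at least
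\[
\exp\{-C(k^d+Lm_k^d+w_d(2k))\}\ge e^{-Cn\eps_n^2}.\qedhere
\]
\end{proof}

\end{document}
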